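\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Ll}{\mathbb{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\defi}[1]{\emph{#1}}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Sep}{Sep}
\DeclareMathOperator{\RSep}{RSep}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
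\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Round necklaces and locked links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bellingeri and Bodin computed the fundamental group of a space of necklaces in
rigid position. We prove that their space has the homotopy type of the space of
all round necklaces and of the space of all smooth necklaces. The round and
smooth spaces remain equivalent when any number of unlinked circles is added.
The same statement is false for two necklaces, and for four Hopf links: the
round space becomes disconnected, and the ring group is not isomorphic to the
motion group. Among all links built from Hopf links along a forest, we determine
exactly those whose round space stays connected.
\end{abstract}

\maketitle

\section{Introduction}

A link in $\Rr^3$ or $S^3$ is \defi{round} if its components are Euclidean
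circles. Such a link can be moved through round links or through smooth links.
The fundamental groups of the two configuration spaces are its
\defi{ring group} and its (smooth) \defi{motion group}. The two spaces are
homotopy equivalent for trivial links, by Brendle and Hatcher \cite{BH}, and for
the Hopf link, by Boyd and Bregman \cite{BoB2}. Split unions of Hopf links and
unknots are called \defi{H-trivial}. Their motion groups are known \cite{BoB1}.
Damiani and Kamada \cite{DK} began the computation of their ring groups, and
carried it out for a Hopf link with at most one further circle.

A \defi{necklace} consists of a core circle and $n$ mutually unlinked circles,
the \defi{beads}, each linking the core. Bellingeri and Bodin \cite{BB} studied
the space $\Conf\mathcal L_n$ of oriented, unlabeled necklaces in $\Rr^3$ in a
rigid position: the core is a unit circle centered at the origin, and each bead
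has radius less than $\frac12$, is centered on the core and lies in a plane
normal to it. Their main theorem says that, for $n\ge2$,
\[
\pi_1(\Conf\mathcal L_n)\cong CB_n/\langle\zeta^{2n}\rangle ,
\]
where $CB_n$ is the braid group of the annulus and $\zeta^n$ generates its
center.

The purpose of this article is to remove the rigidity assumption, and then to
find out how far the agreement between round and smooth links extends. Let $F$
be a finite forest. We denote by $\cC(F)$ the space of oriented round links
$(K_v)$, indexed by the vertices of $F$, in which $K_v$ and $K_w$ have linking
number $1$ if $v,w$ are adjacent and $0$ otherwise. The \defi{standard link} of
$F$ is built one vertex at a time, by adding a split unknot or a small meridian
of an earlier component. Let $\cE(F)$ be the space of smooth links isotopic to
it, and let $\cR(F)=\cC(F)\cap\cE(F)$. We write $F+k$ for $F$ with $k$ more
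isolated vertices; the circles of isolated vertices are \defi{free rings}.
Necklaces correspond to the star $\St_n$ with $n$ edges.

Our first result (Theorems \ref{th:necklace} and \ref{th:free}) is that
$\cC(\St_n+k)\subset\cE(\St_n+k)$ is a homotopy equivalence for all $n,k\ge0$.
The equivalences of \cite{BH} and \cite{BoB2} are the cases $n=0$ and
$(n,k)=(1,0)$. We deduce that $\Conf\mathcal L_n$ has the homotopy type of the
space of all smooth necklaces, so that $CB_n/\langle\zeta^{2n}\rangle$ is both
the ring group and the motion group (Corollary \ref{cor:BB}).

Our second result is a dichotomy. Let $\nu(F)$ be the largest number of edges of
$F$ no three of which share a vertex. If $\nu(F)\le3$, then $\cR(F+k)$ is
connected for every $k$ (Theorem \ref{th:connected}). If $\nu(F)\ge4$, then
$\cR(F+k)$ is disconnected for all large $k$ (Theorem \ref{th:locked}): some
round links are \defi{locked}, although they are smoothly standard. For
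H-trivial links, locking therefore starts at exactly four Hopf links. For split
unions of necklaces with at least two beads each, the first result holds for one
necklace and fails for two or more.

In Section \ref{sec:group} we show that discarding the locked components does
not help. If $F$ is a union of stars with $\nu(F)\ge4$, the first Betti number
of the ring group of $F+k$ grows at least exponentially with $k$, while the
motion group has $O(k^2)$ generators (Theorem \ref{th:group}). This is our third
result. Both negative results depend on a rigidity property of dense families of
lines, Theorem \ref{th:rigid}, which is proved in Section \ref{sec:proof}.

\section{Circles, planes and lines}

\subsection{Round links}

Unless otherwise stated, links lie in $S^3$, and their components are labeled,
oriented and unparametrized. An \defi{equivalence} is a weak homotopy
equivalence. Between the manifolds $\cC(F)$, $\cR(F)$, $\cE(F)$ it is then a
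homotopy equivalence. The following lemma transfers our theorems to $\Rr^3$.

\begin{lemma}\label{lem:R3}
Let $X$ be one of the $SO(4)$-invariant manifolds of links considered below, and
let $X_{\Rr^3}\subset X$ consist of the links missing $\infty$. This inclusion is
bijective on $\pi_0$ and surjective on $\pi_1$. If $X\subset Y$ is an
equivalence, so is $X_{\Rr^3}\subset Y_{\Rr^3}$.
\end{lemma}

\begin{proof}
The space $\{(L,p): L\in X,\ p\notin L\}$ fibers over $X$ with connected fiber
$S^3\setminus L$. The group structure of $S^3$ identifies it with
$S^3\times X_{\Rr^3}$. Both claims follow from the exact homotopy sequence.
\end{proof}

Let $B\subset\Rr^4$ be the closed unit ball. A circle $K_v\subset S^3$ spans an
affine plane $P_v$. The planes of two disjoint circles have at most one common
point in $B$. If there is one, it is interior and transverse, and the linking
number is $\pm1$; we call it their \defi{linking point}. Otherwise the linking
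number is $0$. We will often keep the planes fixed and move the sphere, an idea
due to Freedman and Skora \cite{FS}.

M\"obius transformations act projectively on $B$, the Klein model of hyperbolic
space. Given a circle $K_0$, we can use one to obtain $P_0=\{y=0\}$, where
$(x,y)\in\Rr^2\times\Rr^2$. The \defi{meridians} of $K_0$ are the circles with
planes $\{x\}\times\Rr^2$, $|x|<1$. These are the hyperbolic planes orthogonal
to $P_0$, so the notion is M\"obius invariant. For $\lambda\ge1$ put
\[
s_\lambda(x,y)=(x,\lambda y).
\]
Since $s_\lambda^{-1}(B)\subset B$, applying $s_\lambda$ to a family of planes
creates no new intersection in $B$.

\subsection{Dense families of lines}

Let $\Ll$ be the space of oriented lines in $\Rr^3$, with the distance
$|\ell-m|$ given by the Pl\"ucker coordinates $(d_\ell,x_\ell\times d_\ell)$.
Here $d_\ell$ is the unit direction and $x_\ell\in\ell$. The number
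$\langle\ell,m\rangle=\det(d_\ell,d_m,x_m-x_\ell)$ vanishes exactly when
$\ell$ and $m$ are coplanar.

Fix a closed tetrahedron $T\subset\Rr^3$. A pair $(\ell,m)$ is
\defi{$\eps$-tight} if any two lines $\ell',m'$ with
$|\ell'-\ell|,|m'-m|\le\eps$ are not parallel and meet, if at all, in $\Int T$.
This is an open condition. A compact set of pairs of lines crossing in $\Int T$
consists of $\eps$-tight pairs when $\eps$ is small.

A pair $(O,\cU)$ is \defi{admissible} if $O$ is a nonempty connected open set
with $\bar O\subset\Int T$, the set $\cU\subset\Ll$ is open, every line of $\cU$
meets $O$, and every point of $\bar O$ lies on a line of $\cU$.

\begin{theorem}\label{th:rigid}
Let $(O,\cU)$ be admissible and let $\eps$ be small enough. Let
$\Gamma\subset\bar\cU\times\Ll$ be a compact set projecting onto $\bar\cU$.
Suppose that for all $(\ell,\ell'),(m,m')\in\Gamma$ we have
$|\ell'-\ell|\le\eps$, and
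\[
\langle\ell,m\rangle\,\langle\ell',m'\rangle\ge0
\quad\text{whenever $(\ell,m)$ is $\eps$-tight.}
\]
Then there is a projective transformation $g$ such that $\ell'=g\ell$ for all
$(\ell,\ell')\in\Gamma$.
\end{theorem}

Here $g\ell$ is oriented so as to be close to $\ell$. The proof involves no
links and is given in Section \ref{sec:proof}.

\section{The necklace}

\subsection{Round and smooth necklaces}

Let $\cM_n\subset\cC(\St_n)$ be the space of necklaces whose beads are meridians
of the core.

\begin{theorem}\label{th:necklace}
For $n\ge0$ we have $\cM_n\subset\cC(\St_n)\subset\cE(\St_n)$, and both
inclusions are equivalences.
\end{theorem}

The smooth half of the proof is the usual analysis of a Seifert fibered
exterior; compare \cite{Bu}, and \cite{HK} for framed links.

\begin{proof}
All three spaces fiber over the corresponding spaces of cores. By the Smale
conjecture \cite[Appendix]{H2}, the spaces of round and of smooth oriented
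unknots are both equivalent to the space $S^2\times S^2$ of oriented great
circles. So it is enough to compare the fibers over the core with plane
$\{y=0\}$.

The plane of the $i$-th bead is a graph $x=x_i+M_iy$. Replace every $M_i$ by
$tM_i$, with $t$ going from $1$ to $0$. If $(x,y)\in B$ were on two of the new
graphs, then $(x,ty)\in B$ would be on two of the old ones. Hence the fiber of
$\cC(\St_n)$ deformation retracts onto that of $\cM_n$, which is the ordered
configuration space of $n$ points in an open disk. In particular $\cC(\St_n)$ is
connected and lies in $\cE(\St_n)$.

The smooth fiber is connected, since the base is simply connected. It is the
space of links isotopic to $c=\{x_1,\dots,x_n\}\times S^1$ in the interior of
$D^2\times S^1$. The groups $\Diff_\partial(D^2)$ and
$\Diff_\partial(D^2\times S^1)$ are contractible \cite{H2} and act transitively
on the two fibers. It remains to see that $f\mapsto f\times\mathrm{id}$ is an
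equivalence from the stabilizer $G_2$ of the points to the stabilizer $G_3$ of
$c$. The group $G_2$ has contractible components, and $\pi_0G_2$ is the pure
braid group.

Let $\Sigma$ be $D^2$ minus small open disks about the $x_i$. The action on the
normal bundle of $c$ gives a fibration of $G_3$ with fiber equivalent to
$\Diff_\partial(\Sigma\times S^1)$. Since zero framings are preserved, the base
is equivalent to the torus $(S^1\times S^1)^n$ of rotations along and around
$c$. The fiber has contractible components \cite{H1,H2}. Its elements are
isotopic to fiber-preserving diffeomorphisms \cite{Wa}, and its group of
components is
\[
H^1(\Sigma,\partial\Sigma)\rtimes\pi_0\Diff_\partial(\Sigma).
\]
The connecting homomorphism sends the rotations along $c$ to a basis of
$H^1(\Sigma,\partial\Sigma)\cong\Zz^n$, and the rotations around $c$ to the Dehn
twists about the inner boundary circles of $\Sigma$. It is thus injective, with
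cokernel $\pi_0G_2$. So $G_2\to G_3$ is an equivalence.
\end{proof}

\begin{corollary}\label{cor:BB}
For $n\ge2$, the inclusions of $\Conf\mathcal L_n$ in the spaces of all round
and of all smooth oriented unlabeled necklaces in $\Rr^3$ are equivalences. Both
spaces have fundamental group $CB_n/\langle\zeta^{2n}\rangle$.
\end{corollary}

\begin{proof}
In a half-plane bounded by the axis of the core, a bead of $\Conf\mathcal L_n$
has a diameter $[a,2-a]$ in the plane of the core, with $\frac12<a<1$. A
meridian has a diameter $[a,1/a]$, with $0<a<1$. Move the outer endpoint
linearly from $2-a$ to $1/a$. Both are decreasing in $a$, so the beads stay
disjoint. After labeling the beads we obtain a map to $(\cM_n)_{\Rr^3}$. It is
an equivalence on the spaces of cores. On fibers it is the map of configuration
spaces induced by the inclusion of an annulus in a punctured disk, again an
equivalence. Now apply Theorem \ref{th:necklace} and Lemma \ref{lem:R3}, and
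divide by the free action of the symmetric group. The last statement then
follows from \cite{BB}.
\end{proof}

\subsection{Adding free rings}

The \defi{pieces} of a split link in $\Rr^3$ are its non-split summands. A
\defi{separating system} is a union of disjoint spheres missing the link, with
at most one piece in each complementary region. It is \defi{essential} if no
component of the complement of the link and the spheres is an open ball or
$S^2\times\Rr$. Let $\Sep_p$ be the space of links of a given type together with
$p+1$ disjoint essential separating systems. Boyd and Bregman
\cite[Theorem C]{BoB1} proved that the forgetful map from the realization
$|\Sep_\bullet|$ to the space of smooth links is an equivalence. This passes to
the finite cover of labeled oriented links.

\begin{theorem}\label{th:free}
For all $n,k\ge0$ we have $\cC(\St_n+k)\subset\cE(\St_n+k)$, and the inclusion
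is an equivalence.
\end{theorem}

As in \cite{BH}, we first arrange that nearby rings have very different sizes,
and then use separating spheres.

\begin{proof}
Assume $k\ge1$ and write $\cC_k=\cC(\St_n+k)$.

\emph{Step 1: rings of radius zero.} Enlarge $\cC_k$ to $\bar\cC_k$ by allowing
the planes of the free rings to be tangent to $S^3$. Such a ring is a point with
a normal direction, disjoint from the other components. Then $\bar\cC_k$ is a
manifold with corners, with interior $\cC_k$.

We claim that $\partial\bar\cC_k\subset\bar\cC_k$ is an equivalence. We may fix
the plane $\{y=0\}$ of the core. The plane $P$ of a free ring misses
$\{y=0\}\cap B$. So $\min_P(|x|^2+\lambda^2|y|^2)$ increases strictly with
$\lambda$ while it is at most $1$, and eventually exceeds $1$. The first
$\lambda\ge1$ for which some $s_\lambda(P)$ is tangent to $S^3$ therefore
depends continuously on the link. Applying $s_\lambda$ to all planes up to this
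value is a deformation retraction onto the boundary.

\emph{Step 2: separating the scales.} Fix $0<c<1$. Let $r_i\in[0,\pi/2]$ be the
spherical radius of the $i$-th free ring $K_i$. Let $D_i$ be the concentric
closed ball of radius $2r_i$; it is all of $S^3$ for a great circle. Write
$i\prec j$ if $r_i<cr_j$ and $D_i\cap K_j=\emptyset$. Define open subsets of
$\bar\cC_k$ as follows:
\begin{itemize}
\item $V_i$: the ball $D_i$ misses the necklace, and for each $j\ne i$ either
$D_i\cap D_j=\emptyset$ or $i\prec j$;
\item $N_k$: all the $D_i$ miss the necklace, and for all $i\ne j$ either
$D_i\cap D_j=\emptyset$, or $i\prec j$, or $j\prec i$.
\end{itemize}
The union $V$ of the $V_i$ contains $\partial\bar\cC_k$ and $N_k$: look at a
smallest ring. We show by induction on $k$ that $N_k\subset\bar\cC_k$ is an
equivalence, starting from $N_0=\cC_0$.

For $I\ne\emptyset$ put $V_I=\bigcap_{i\in I}V_i$ and
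$Y_I=\{r_i=0\text{ for }i\in I\}$. Shrinking the rings of $I$ to their centers
deformation retracts $V_I$ and $V_I\cap\partial\bar\cC_k$ onto $Y_I$, and
$V_I\cap N_k$ onto $Y_I\cap N_k$. The interior of the face $Y_I$ is a bundle
over $\cC_{k-|I|}$, whose fiber consists of distinct points with directions in
the link complement. Its intersection with $N_k$ is the restriction of this
bundle to the interior of $N_{k-|I|}$. By induction $Y_I\cap N_k\subset Y_I$ is
an equivalence. A map which is an equivalence over all finite intersections of
an open cover is an equivalence. This applies to $N_k\subset V$ and to
$\partial\bar\cC_k\subset V$, and Step~1 completes the induction.

\emph{Step 3: round separating systems.} Take $c=1/(4k)$ and
$N=(N_k\cap\cC_k)_{\Rr^3}$. By Lemma \ref{lem:R3}, $N\subset(\cC_k)_{\Rr^3}$ is
an equivalence. For a link in $N$ and $\rho\in(1,2)^k$, let $\Sigma_i$ be the
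sphere concentric with $K_i$ of radius $\rho_ir_i$. Call $\rho$ \defi{suitable}
if each $\Sigma_i$ misses $\infty$ and all $D_j$ with $j\ne i$, $r_j\le r_i$.
This is an open condition. Each $D_j$ excludes at most an interval of values of
$\rho_i$, of length less than $1/k$, so suitable vectors exist.

For suitable $\rho$ the spheres are disjoint and miss the link. The sphere
$\Sigma_i$ separates $K_i$ from the necklace and from the other rings that are
at least as large. So each of the $k+1$ regions contains exactly one piece, and
the system is essential. With Theorem \ref{th:necklace} this gives
$\cC_k\subset\cE(\St_n+k)$.

Two suitable vectors with no equal coordinates give disjoint systems. Choose a
dense sequence of vectors in $(1,2)^k$ with all coordinates distinct, and cover
$N$ by the open sets on which they are suitable. A partition of unity gives a
section over $N$ of $|\RSep_\bullet|\to(\cC_k)_{\Rr^3}$, where
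$\RSep_p\subset\Sep_p$ consists of round links with round spheres. Hence this
map is surjective on $\pi_0$ and on all homotopy groups.

\emph{Step 4: comparison.} Each inclusion $\RSep_p\subset\Sep_p$ is an
equivalence. To see this, label the spheres, fix the way in which spheres and
pieces are nested, and argue by induction on the depth of nesting. Recording the
outermost spheres and the piece outside them, if there is one, is a fibration.
The fiber is a product of spaces of the same kind inside open balls, of smaller
depth, and by scaling each ball may be replaced by $\Rr^3$. The base is
equivalent to the space formed by the outer piece and distinct points in its
complement. In the round case this follows by shrinking the spheres, and in the
smooth case from the Smale conjecture. Finally the round and smooth spaces of
the outer piece are equivalent by Theorem \ref{th:necklace}.

By the theorem of Boyd and Bregman, the composite
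\[
|\RSep_\bullet|\longrightarrow(\cC_k)_{\Rr^3}\longrightarrow\cE(\St_n+k)_{\Rr^3}
\]
is then an equivalence. By Step 3 both maps are equivalences. The fibrations in
the proof of Lemma \ref{lem:R3} give the statement in $S^3$.
\end{proof}

\section{Links that cannot be locked}

\subsection{The standard component}

Let $v$ be an isolated vertex or a leaf of $F$. A link of $\cC(F-v)$ can be
completed by a sufficiently small circle: a circle about a point of the
complement in the first case, a meridian of the neighbor of $v$ in the second.
This small circle can be carried along any path and slid to any other such
position. We get a map $\pi_0\cC(F-v)\to\pi_0\cC(F)$.

The result of adding two such vertices does not depend on their order. This is
clear if they are not adjacent. If they are, both orders add a Hopf link in a
small ball, and Theorem \ref{th:necklace} applies. By induction, all the ways of
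building $F$ lead to the same component $\cR_0(F)\subset\cR(F)$, the
\defi{standard component}.

If the circle of a leaf shrinks to a point of its neighbor, we can turn it into
a meridian while keeping it small, by applying $s_\lambda$,
$\lambda\to\infty$, to its plane alone.

\begin{lemma}\label{lem:peel}
Let $L\in\cC(F)$ and let $v$ be a leaf with linking point $q$. Let $E$ be a
three-dimensional solid ellipsoid in a hyperplane $H$. Suppose that $P_v\cap H$
is a line tangent to $E$ at $q$, that the other linking points are interior to
$E$, and that $E$ contains no further point common to two planes.

Then a path of affine maps, applied to all the planes, deforms $L$ so that $K_v$
or some free rings shrink to points, while the other circles converge to a round
link. If the plane of each free ring meets $\Int E\cap\Int B$, only $K_v$
shrinks.
\end{lemma}

\begin{proof}
Write $E=\{Q\le0\}$ and choose a vector $u$ parallel to $P_v$ and not to $H$.
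For large $M$, the ellipsoid
$E_1=\{x+su: x\in H,\ Q(x)+Ms^2\le0\}$ meets $P_v$ only at $q$, and contains no
intersection of planes other than the linking points. Interpolate linearly
between the quadratic equations of $E_0=B$ and $E_1$. The resulting ellipsoids
$E_t$ lie in $B\cup E_1$, and for $t<1$ they contain $E_1\cap\Int B$ in their
interior. Map $E_t$ to $B$ by a continuous family of affine maps, and stop when
some plane first becomes tangent. A plane through a linking point can become
tangent only at $t=1$ and at $q$. The plane $P_v$ does so, and the second plane
through $q$ does not, being transverse to $P_v$.
\end{proof}

\subsection{Forests with $\nu\le3$}\label{ssec:forests}

The number $\nu$ is additive over components. Let $\sH$ be the tree with two
adjacent vertices that carry two leaves each. A tree has $\nu\ge4$ if and only
if it contains $\sH$ or a path with four edges. The other trees with an edge are
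the single edge ($\nu=1$), the larger stars ($\nu=2$), and these stars with one
edge subdivided ($\nu=3$). Consequently:
\begin{itemize}
\item if $\nu(F)\le3$, then either some vertex meets all edges but at most one,
or the edges of $F$ are three disjoint edges;
\item if $\nu(F)\ge4$, then deleting leaves and isolated vertices one at a time
reduces $F$ to $\sH$ or to a union of nontrivial paths with four edges in all.
\end{itemize}

\begin{theorem}\label{th:connected}
If $\nu(F)\le3$, then $\cC(F+k)$ is connected for every $k$. In particular it
equals $\cR(F+k)$.
\end{theorem}

\begin{proof}
We absorb the $k$ vertices in $F$ and use induction on the number of vertices.
By Theorem \ref{th:free} we may assume that no vertex meets all edges. It
suffices to move any link into the situation of Lemma \ref{lem:peel}. The link
is then obtained by adding small circles to a link with fewer components, so it
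lies in $\cR_0(F)$.

Suppose that $F$ has three disjoint edges, and let $v$ be a leaf with linking
point $q$. Perturb the link so that the linking points span a triangle, and
choose a hyperplane $H$ containing it. Perturb the planes, keeping the linking
points, so that they cut $H$ in lines transverse to the plane of the triangle,
disjoint for non-adjacent vertices. Some plane of $H$ contains $P_v\cap H$ and
meets the triangle only at $q$. Take for $E$ a large ball tangent to this plane
at $q$.

Otherwise a vertex $c$ meets all edges but one. That edge has a leaf $v$ as an
endpoint, and its linking point $q$ is not in $P_c$. Let $H$ be spanned by $P_c$
and $q$. Perturb as before, so that the other planes cut $H$ in lines, skew for
non-adjacent vertices. The line $P_v\cap H$ meets the projective completion of
$P_c$ outside the disk $P_c\cap B$. After a M\"obius transformation we may
assume that $P_c$ passes through the origin and that this line is parallel to
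$P_c$. Take the affine map of $H$ which fixes $P_c$ pointwise and sends a pole
of $B\cap H$ to $q$, and let $E$ be the image of $B\cap H$. Then
$E\cap P_c=B\cap P_c$, and $P_v\cap H$ is tangent to $E$ at $q$.
\end{proof}

\section{Locked links}\label{sec:locked}

\begin{theorem}\label{th:locked}
There is an integer $k_0$ such that $\cR(F+k)$ is disconnected whenever
$\nu(F)\ge4$ and $k\ge k_0$.
\end{theorem}

The idea is as follows. Four linking points span a tetrahedron, which the planes
cut in lines that cannot pass through one another. A dense family of such lines
is rigid by Theorem \ref{th:rigid}. We place the line of one leaf just under a
face of the tetrahedron. It is trapped as a straight line, but a slight bending
frees it.

Until the proof of Theorem \ref{th:locked}, $F$ is $\sH$ or a union of
nontrivial paths with four edges.

\subsection{The model}\label{ssec:model}

Identify $\Rr^3$ with $\Rr^3\times\{0\}\subset\Rr^4$ and denote its coordinates
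by $(x,y,z)$. Let $T$ have vertices
\[
p_1,p_2=(\pm\tfrac12,0,\tfrac12),\qquad p_3,p_4=(0,\pm\tfrac12,-\tfrac12),
\]
and put $p_0=(0,0,0,\frac56)$. Number the edges of $F$ from $1$ to $4$
consecutively along the paths, omitting the middle edge of $\sH$. Edge $1$ joins
a leaf $a$ to a vertex $b$.

\emph{Special lines.} We attach a \defi{special line} $\ell_v$ to each vertex of
$F$. A vertex on edges $i$ and $i+1$ gets the \defi{edge line} $p_ip_{i+1}$. A
leaf $v\ne a$ on edge $i$ gets a generic line through $p_i$ that meets $\Int T$,
close to $p_1p_2$ if $i\le2$ and close to $p_3p_4$ otherwise. Let $a_0$ be the
line joining $p_1$ to a generic point of the segment $p_2p_4$ near $p_2$. With
$a_0$ standing for $\ell_a$, lines of non-adjacent vertices are skew.

Choose affine coordinates $(u_1,u_2,u_3)$, with basis $e_1,e_2,e_3$, such that:
\begin{itemize}
\item $a_0$ is the $u_1$-axis and $p_1=(-1,0,0)$;
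\item the origin is in the open face $p_1p_2p_4$, and $e_2$ points into $T$
there;
\item the plane $\{u_1=-1\}$ contains $\ell_b$, and equals $\{y=0\}$ if $F=\sH$;
\item $\ell_b$ is parallel to neither $e_2$ nor $e_3$.
\end{itemize}
Put $\sigma_t(u)=u+t(1+u_1)e_2$ and $a_t=\sigma_t(a_0)$. For small $\delta>0$
the line $a_\delta$ meets $\Int T$, while $a_{-\delta}\cap T=\{p_1\}$. We will
take $\ell_a=a_\delta$.

\emph{The obstacle.} If $F\ne\sH$, let $Z=\emptyset$. If $F=\sH$, let
\[
Z=B\cap\bigl(\{y=0,\ z\ge-\tfrac1{10}\}\cup\{x=0,\ z\le\tfrac1{10}\}\bigr)
\subset\Rr^3 .
\]
In that case $Z$ contains the projections to $\Rr^3$ of the disks cut from $B$
by the planes $p_0p_1p_2$ and $p_0p_3p_4$, and the line of each leaf meets $Z$
only at its vertex $p_i$. In all cases $\Int T\setminus Z$ is connected, and
each of its points lies on a line parallel to the $x$-, $y$- or $z$-axis that
misses $Z$.

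\emph{Rails.} On each special line choose two points: in the open edge for an
edge line, in the open face for $a_0$, and in $\Int T$ otherwise. Through each
point choose three other lines, with independent directions, that meet $\Int T$
and miss $Z$. We call them \defi{rails} of the special line. For the leaves of
$\sH$ we take points with $xy\ne0$ and directions near the $z$-axis. The edge
lines of $\sH$ lie in $Z$ and are treated differently: $p_1p_2$ gets the two
rails $\{x=\pm\frac1{20},\,y=0\}$, and $p_3p_4$ gets
$\{x=0,\,y=\pm\frac1{20}\}$.

Every rail meets $\Int T\setminus Z$. Let $O$ be a connected finite union of
open balls that meets all rails and has closure in $\Int T\setminus Z$. Let
$\cU$ be the set of lines that meet $O$ and miss $Z$. Then $(O,\cU)$ is
admissible. Now take $\delta$ small, and move $a_0$ and its rails by
$\sigma_\delta$. Small translations of the rails show:
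\begin{enumerate}
\item[(R)] every rail of a special line $m$ is a limit of lines $\ell\in\cU$
with $\langle\ell,m\rangle>0$, and also of lines $\ell\in\cU$ with
$\langle\ell,m\rangle<0$.
\end{enumerate}

\emph{The link.} A \defi{frame} is a finite set $\Lambda\subset\cU$ of lines
that are skew to one another and to the special lines. We index its lines
$\ell_v$ by $k$ new isolated vertices. Put
\[
P_v=\ell_v+\Rr\,(\tau n_v,1),
\]
where $n_v=0$ on the frame, $n_b=0$, $n_a=e_3$, and the other $n_v\in\Rr^3$ are
generic. For the two inner vertices of $\sH$ use instead the planes $p_0p_1p_2$
and $p_0p_3p_4$. For small $\tau>0$, planes of adjacent vertices meet
transversally at the corresponding $p_i$, and the other pairs are disjoint in
$B$. Since $F$ is a forest, we can orient the circles so as to get a link
$L(\Lambda)\in\cC(F+k)$.

\subsection{The model is smoothly standard}

\begin{proposition}\label{prop:smooth}
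If $\delta$ is small enough, then $L(\Lambda)\in\cE(F+k)$ for every frame
$\Lambda$ and all sufficiently small $\tau$.
\end{proposition}

It is important that $\delta$ does not depend on the frame.

\begin{proof}
Let $\Delta$ be the convex hull of $T$ and $\pm p_0$, and let $\Omega_0$ be the
ball of radius $\frac9{10}$. Let $\chi$ be a cutoff function on $\Rr^3$ equal to
$1$ near $a_0\cap B$. We take its support disjoint from the projections of the
disks $P_v\cap B$, for all vertices $v\ne a,b$ of $F$ and all small $\tau$. Put
\[
\Theta_t(u,w)=\bigl(u+t\chi(u)(1+u_1)e_2,\ w\bigr),\qquad 0\le t\le2\delta .
\]
For small $\delta$ these are diffeomorphisms $C^1$-close to the identity, with
$\Theta_t(\Omega_0)\subset B$. They fix pointwise the disks of all vertices
$v\neq a$ of $F$, and hence all linking points. Inside $\Omega_0$, the surface
$\Theta_{2\delta}^{-1}(P_a)$ is the plane $A=a_{-\delta}+\Rr(\tau e_3,1)$.

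For small $\tau$ the plane $A$ meets the polytope $\Delta$ only at its vertex
$p_1$. So does some hyperplane containing $A$. Let $A^+$ be a half of this
hyperplane bounded by $A$. Let $\Omega_1\subset\Omega_0$ be a smooth convex body
with $\Delta\subset\Int\Omega_1$. Interpolating gauge functions gives a smooth
family $\Omega_s$ of such bodies.

Move the sphere $\partial B$ radially to $\partial\Omega_0$, then through the
$\Theta_t(\partial\Omega_0)$, and then through the
$\Theta_{2\delta}(\partial\Omega_s)$. These hypersurfaces lie in $B$ and miss
the linking points. We check that they are transverse to all planes.

There is $\rho>0$ such that $\Delta$ contains the ball of radius $\rho$ about
each $o\in O$. If $n$ is the outer unit normal at $\xi\in\partial\Omega_s$,
convexity gives $(\xi-o)\cdot n\ge\rho$. For $\delta$ small in terms of $\rho$
and $\chi$, this product stays positive after applying $\Theta_t$. This gives
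transversality to every plane that meets $O$, hence to the planes of every
frame. The same estimate with $o=p_1$ treats $P_a$ and
$\Theta_t(\partial\Omega_0)$. In the remaining cases we undo $\Theta_t$, and
find a plane through an interior point of a convex body.

So the link type does not change. If $\Omega_1$ is close enough to $\Delta$, the
disk $\Theta_{2\delta}(A^+\cap\partial\Omega_1)$ is so close to $p_1$ that it
misses all planes but $P_a$ and $P_b$. It is bounded by the component $a$, and
it meets the component $b$ once, transversally. Hence $K_a$ is smoothly isotopic
to a small meridian of $K_b$ in the complement of the other circles. Since
$\nu(F-a)=3$, these form a standard link by Theorem \ref{th:connected}.
\end{proof}

\subsection{Traces}\label{ssec:traces}

Fix such a $\delta$. Fix also two lines $\ell_*,\ell_{**}\in\cU$, to be included
in all frames, such that the plane through $p_1$ and $\ell_{**}$ cuts $\ell_*$
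transversally at a point $o\in O$. Next we choose a small $\eps$, and after that
a frame which is $\eps$-dense in $\cU$.

Let $L\in\cC(F+k)$ be any link, with planes $P_v$, and let $q_1,\dots,q_4$ be
the linking points of the numbered edges. For positive weights $\lambda_i$ with
sum $1$, define $\psi_\lambda:T\to B$ in barycentric coordinates by
\[
\psi_\lambda\Bigl(\sum x_ip_i\Bigr)=\frac{\sum\lambda_ix_iq_i}{\sum\lambda_ix_i}.
\]
The $q_i$ need not be affinely independent. A \defi{trace} of $L$ consists of
weights $\lambda$ and lines $\ell'_v$, one for each vertex of $F+k$, such that:
\begin{enumerate}[(i)]
\item $|\ell'_v-\ell_v|\le\eps$, and $p_i\in\ell'_v$ whenever $p_i\in\ell_v$;
\item $\psi_\lambda(\ell'_v\cap T)\subset P_v$;
\item the plane through $p_1$ and $\ell'_{**}$ cuts $\ell'_*$ at $o$.
\end{enumerate}
Edge lines do not move, and satisfy (ii) automatically. By (ii), the line
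$\ell'_v$ of a free ring meets no other line of the trace in $T$. Let $\cW$ be
the set of links that have a trace. It contains $L(\Lambda)$.

\begin{lemma}\label{lem:trace}
For small $\eps$, the set $\cW$ is closed in $\cC(F+k)$, and the trace is unique
and continuous on $\cW$. If all inequalities in \textup{(i)} are strict, then
$L$ is interior to $\cW$.
\end{lemma}

\begin{proof}
Let links of $\cW$ converge in $\cC(F+k)$. After passing to a subsequence their
traces converge, and the limit is a trace unless some $\lambda_i$ is $0$. In
that case $\psi_\lambda$ is still defined on $\Int T$, satisfies (ii) there, and
is constant along lines through $p_i$. Take two lines of $\cU$ crossing at $o$
whose plane misses $p_i$. Any two lines close to them are met, near $o$, by a
common line through $p_i$. So the planes of two free rings meet in $B$, which is
impossible. Hence $\cW$ is closed.

Let $\ell_v$ not be an edge line. The set $\psi_\lambda^{-1}(P_v)$ is given by
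two linear equations in the $\lambda_ix_i$. We claim that they are independent.
Otherwise they hold on a plane containing $\ell'_v$. Now $\ell_v$ is crossed in
$\Int T$ by lines of $\bar\cU$ whose directions, together with its own, span
$\Rr^3$. For a special line we use its rails. For a frame line we use lines
through a point of $\bar O$, and compactness makes the choice uniform. So for
small $\eps$ the plane is crossed in $\Int T$ by some $\ell'_w$, with $w\ne v$
in the frame. Then $P_v$ and $P_w$ meet in $B$, a contradiction.

Thus $L$ and $\lambda$ determine the lines $\ell'_v$, and do so continuously for
nearby links and weights. A change of $\lambda$ moves all these lines by a
projective map that fixes the $p_i$ and preserves $T$. Such maps act simply
transitively on $\Int T$. So (iii) determines $\lambda$, and can be restored
after a small change of $L$ by a small change of $\lambda$.
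\end{proof}

If $m$ is an edge line, we call $(\ell,m)$ $\eps$-tight when every line within
$\eps$ of $\ell$ is not parallel to $m$ and meets it, if at all, in the open
edge. We take $\eps$ so small that each special line forms an $\eps$-tight pair
with each of its rails.

For an $\eps$-tight pair $(\ell_v,\ell_w)$ involving a free ring,
$\langle\ell'_v,\ell'_w\rangle$ does not vanish on $\cW$. Let $\cW_0$ be the
subset on which all these signs are the same as for $L(\Lambda)$. It is open and
closed in $\cW$.

\begin{lemma}\label{lem:limit}
Fix a small $\eps$. Let $\Lambda_j$ be frames that become dense in $\cU$, and
let $L_j\in\cW_0(\Lambda_j)$. After passing to a subsequence, there is a
projective map $g$ with $\max_{\ell\in\Lambda_j}|\ell'-g\ell|\to0$, and for each
special line $m$ the corresponding lines of the traces converge to a line $m'$.
We have
\begin{equation}\label{eq:sign}
\langle\ell,m\rangle\,\langle g\ell,m'\rangle\ge0
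\quad\text{if $\ell\in\cU$ and $(\ell,m)$ is $\eps$-tight.}
\end{equation}
In particular $m'$ meets $gr$ for every rail $r$ of $m$.
\end{lemma}

\begin{proof}
By compactness we may assume that the special lines of the traces converge, and
that the sets $\{(\ell,\ell'):\ell\in\Lambda_j\}$ have a Hausdorff limit
$\Gamma$. Since tightness is an open condition, the signs pass to the limit as
weak inequalities. Theorem \ref{th:rigid} gives $g$, and \eqref{eq:sign}
follows. By (R) we get $\langle gr,m'\rangle=0$, and these two lines are not
parallel.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:locked}]
We show that in Lemma \ref{lem:limit} we have $g=\mathrm{id}$ and $m'=m$ for all
$m$. A line that meets three concurrent, non-coplanar lines passes through their
common point. Hence $m'=gm$ for each special line with six rails.

If $F\ne\sH$, each $p_i$ is the intersection of two such lines, and by (i) also
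of their limits. So $gp_i=p_i$. If $F=\sH$, the line $p_1p_2$ meets the images
of its two rails, at distinct points since $\eps$ is small. So it lies in
$g\{y=0\}$. For $i=1,2$ the point $g^{-1}p_i$ then lies on $\{y=0\}$ and on the
line of the leaf at $p_i$, so it is $p_i$. The same holds for $i=3,4$. In all
cases $g$ fixes the four vertices. By (iii) it also fixes $o$. Hence
$g=\mathrm{id}$, and $m'=m$.

It follows that for every sufficiently dense frame, all inequalities in (i) are
strict on $\cW_0$. Such frames exist with any large number $k$ of lines. By
Lemma \ref{lem:trace}, $\cW_0$ is then a union of components of $\cC(F+k)$. It
contains $L(\Lambda)$, which is smoothly standard by Proposition
\ref{prop:smooth}. On $\cW_0$, the plane of each free ring meets the convex hull
of $q_1,\dots,q_4$. This fails when the free rings are small, so
$L(\Lambda)\notin\cR_0(F+k)$.

By Section \ref{ssec:forests}, any forest with $\nu\ge4$ is obtained from one of
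the six forests just treated by adding leaves and isolated vertices. Add the
corresponding small circles to $L(\Lambda)$. The new link is smoothly standard,
and under any round isotopy the old sublink stays in $\cW_0$. So it is not in
the standard component.
\end{proof}

\section{The ring group of several necklaces}\label{sec:group}

\begin{theorem}\label{th:group}
Let $F$ be a disjoint union of stars with $\nu(F)\ge4$. For all large $k$,
\[
b_1\bigl(\cR_0(F+k)\bigr)\ge\binom{k}{\lfloor k/2\rfloor},
\]
whereas $\pi_1\cE(F+k)$ is generated by $O(k^2)$ elements. The same holds in
$\Rr^3$. In particular the ring group and the motion group are not isomorphic
for large $k$.
\end{theorem}

We modify the lock so that the leaf $a$ is held in place by one movable free
ring, the \defi{bolt}, which can be withdrawn in two directions.

\begin{proof}
By \cite[Theorem A]{BoB1}, the group of motions of a split link in $\Rr^3$ that
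preserve labels and orientations is a semidirect product of two groups. One is
the product of the corresponding groups of the pieces, which are finitely
generated by Theorem \ref{th:necklace}. The other is generated by the
automorphisms of the link group that conjugate the free factor of one piece by
an element of the factor of another. This gives $O(k^2)$ generators. By Lemma
\ref{lem:R3}, it remains to prove the lower bound in $S^3$. We first assume that
$F$ is a union of nontrivial paths with four edges.

\emph{Step 1: the bolt.} Keep the special lines and the coordinates of Section
\ref{ssec:model}, and let $\Pi=\{u_3=0\}$. The quadric $u_2=u_3^2-u_1^2$ has the
rulings
\[
\beta_s=\{u_1-u_3=s,\ u_2=-s(u_1+u_3)\},\qquad
\gamma_t=\{u_1+u_3=t,\ u_2=-t(u_1-u_3)\}.
\]
For a generic choice of $e_3$, the line $\beta_0$ meets $\Int T$ and misses all
special lines but $a_0$. The line $\sigma_\delta\beta_s$ cuts $\Pi$ at the point
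of $a_t$ with
\begin{equation}\label{eq:depth}
u_1=s,\qquad t=\delta-\frac{s^2}{1+s}.
\end{equation}

We treat $\beta_0$ as one more special line, belonging to a free ring. Its rails
are three lines $\gamma_t$, $t\ne0$, that cross it in $\Int T$; they miss $a_0$.
The line $a_0$ now gets only two rails, parallel to $e_2$, and a \defi{stopper},
parallel to $\beta_0$. These three lines cross $a_0$ at distinct points of the
open face, different from the origin. The other special lines get six rails as
before, missing $a_0\cup\beta_0$. Choose $O$ as before, with closure in
$\Int T\setminus\beta_0$, meeting all rails and the stopper.

For small $\delta$ put $s_0=2\sqrt\delta$ and
\[
Z=B\cap\Bigl(\bigcup_{|t|\le\delta}a_t\ \cup
\bigcup_{|s|\le s_0}\sigma_\delta\beta_s\Bigr).
\]
Let $\cU$ be the set of lines that meet $O$ and miss $Z$. Move $a_0$, $\beta_0$,
their rails and the stopper by $\sigma_\delta$. As $\delta\to0$, the set $Z$
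tends to $B\cap(a_0\cup\beta_0)$. So for small $\delta$ the pair $(O,\cU)$ is
admissible, and the other special lines miss $Z$, except for $\ell_b$ at $p_1$.
Property (R) holds: translate the rails of $a_\delta$ along $\pm e_3$, and those
of the bolt along $\pm e_2$. Small translates of the stopper along $+e_2$ lie in
$\cU$.

Given a frame, define $L(\Lambda)$ as before, with the bolt over
$\sigma_\delta\beta_0$ and the leaf $a$ over $a_{\delta+\eta}$. Here $\eta>0$ is
small in terms of $\eps$ and the frame. Define traces with reference to
$a_\delta$ and $\sigma_\delta\beta_0$, and take $\eps$ so small that $a_\delta$
also forms $\eps$-tight pairs with the stopper and the bolt. The directions of
the stopper, a rail of $a_\delta$ and $a_\delta$ span $\Rr^3$, as do those of
the bolt and its rails. So Lemmas \ref{lem:trace} and \ref{lem:limit} hold with
the same proofs.

\emph{Step 2: a map to the circle.} Consider a limit as in Lemma
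\ref{lem:limit}. As before, $g$ fixes $p_2,p_3,p_4$, and $\ell'_b=g\ell_b$. The
line $\ell'_a$ meets the images of its two rails, so it lies in $g\Pi$. Hence
$g^{-1}p_1\in\ell_b\cap\Pi=\{p_1\}$, and $g=\mathrm{id}$ by (iii). Thus
$\ell'_a=a_t$ for some $t$. The limit of the bolt meets three rulings of one
family, so it is some $\sigma_\delta\beta_s$. Apply \eqref{eq:sign} to the
translates of the stopper, and use the sign of the pair formed by the leaf and
the bolt. With \eqref{eq:depth} this gives
\[
\delta-\frac{s^2}{1+s}\le t\le\delta .
\]
Choose $0<\eps'<s_0$ so that, when $|s|\le\eps'$, these two lines are within
$\eps/2$ of their reference positions.

For $L\in\cW_0$, let $h(L)$ be the $u_1$-coordinate of the point where the bolt
of its trace cuts $\Pi$. In the limit above, $h$ tends to $s$. So for every
sufficiently dense frame the closed set $\cW_1=\cW_0\cap\{|h|\le\eps'\}$ lies in
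the interior of $\cW_0$. Let $j$ be the number of free rings, which can be any
large integer. We obtain a continuous map
\[
\Phi:\cC(F+j)\longrightarrow[-\eps',\eps']/\{\pm\eps'\}\cong S^1,
\]
equal to $h$ on $\cW_1$ and to the base point elsewhere.

\emph{Step 3: a loop of degree one.} Start with the leaf at $a_{-\delta}$ and
the bolt at $\sigma_\delta\beta_{-s_0}$. Turn the leaf to $a_{\delta+\eta}$,
slide the bolt to $\sigma_\delta\beta_{s_0}$, and turn the leaf back. Since
$s_0^2/(1\pm s_0)>2\delta$, formula \eqref{eq:depth} shows that the two lines
never meet. For small $\tau$ we get a path in $\cC(F+j)$, along which $\Phi$
goes once around the circle.

At both ends of the path, $P_a$ misses the triangle $q_2q_3q_4$. No link of
$\cW$ has this property. We join the two ends while keeping it. At each end,
perturb the lines of the free rings so that they meet no other line. Apply Lemma
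\ref{lem:peel} with a large ball $E\supset T$ tangent to $a_{-\delta}$ at $p_1$.
Only $K_a$ shrinks, and affine maps preserve the property. Make $K_a$ a small
meridian. The space $\cC((F-a)+j)$ is connected by Theorem \ref{th:connected},
so we can join the two links keeping $K_a$ small. The resulting loop lies in
$\cR_0(F+j)$, and $\Phi$ has degree one on it.

\emph{Step 4: counting.} A general $F$ as in the statement is obtained from such
a union of paths $F_0$ by adding leaves and isolated vertices. Let
$j=\lfloor k/2\rfloor$, and let $I$ be a set of $j$ of the $k$ added vertices.
Define $\Phi_I:\cR_0(F+k)\to S^1$ by forgetting all circles outside $F_0$ and
$I$, and applying $\Phi$. Let $\alpha_I$ be the loop of Step~3 on $F_0$ and $I$,
with all other circles added as small circles.

Then $\Phi_I$ has degree one on $\alpha_I$. If $J\ne I$, some ring of $I$ is
small along $\alpha_J$, and its plane misses the convex hull of
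$q_1,\dots,q_4$. So $\Phi_I$ is constant on $\alpha_J$. The $\binom kj$ loops
$\alpha_I$ are therefore independent in homology.
\end{proof}

We close this section with two remarks.

\begin{remark}
Labels and orientations are not responsible for these results. In the standard
component all free rings can be made small, and in a locked component they
cannot. So Theorem \ref{th:locked} also holds for unlabeled unoriented links.
For such links, the ring group and the motion group map compatibly to the group
of signed permutations of the components, and the kernels are the groups of
Theorem \ref{th:group}. In particular, for $m\ge4$ and large $k$, the natural
map from the ring group $R_{m,k}$ of \cite{DK} to the motion group of $m$ Hopf
links and $k$ unknots is not an isomorphism.
\end{remark}

\begin{remark}
Two points remain open. The integer $k_0$ comes from a compactness argument, and
we have no estimate for it. Also, when $\nu(F)\le3$ and the edges of $F$ do not
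form a star, as for two or three Hopf links, we have proved that $\cR(F+k)$ is
connected, but we do not know whether it is equivalent to $\cE(F+k)$.
\end{remark}

\section{Proof of Theorem \ref{th:rigid}}\label{sec:proof}

We use Shiffman's local form of the fundamental theorem of projective geometry
\cite[Theorem 3]{Sh}. Let $O\subset\Rr P^3$ be open and connected, and covered
by an open set $\cU$ of lines meeting $O$. If $f:O\to\Rr P^3$ is continuous and
injective, and $f(\ell\cap O)$ lies in a line for each $\ell\in\cU$, then $f$ is
the restriction of a projective transformation. We also use the Kuratowski--Ulam
theorem \cite[Chapter 15]{Ox}: a residual subset of a product of two manifolds
meets a residual set of slices in residual sets.

If $(\ell,\ell')\in\Gamma$, we call $\ell'$ an \defi{image} of $\ell$. The main
difficulty is that a line might have several images.

\emph{Constants.} Choose $\rho>0$ so that the open $\rho$-neighborhood $O_1$ of
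$\bar O$ has its closure inside $\Int T$ and covered by lines of $\cU$. By
compactness there is a small $\theta>0$ with the following property. For each
$x\in\bar O_1$ there is an open cap $C_x\subset S^2$ of radius $\theta$, such
that all lines with direction in $C_x$ passing within $\theta$ of $x$ belong to
$\cU$. Choose $\kappa>0$ so that every dense subset of such a cap contains four
vectors, any three of which have determinant greater than $\kappa$ in absolute
value. Any line makes an angle at least $\kappa/2$ with three of these vectors.

We take $\eps$ small in terms of these data. In particular, two lines meeting in
$\bar O_1$ at an angle at least $\kappa/2$ form an $\eps$-tight pair. Below, $C$
is a constant independent of $\eps$ and $\Gamma$.

\emph{Step 1: regular images.} An image $\ell'$ of $\ell\in\cU$ is
\defi{regular} if it meets every image of every line $m\in\bar\cU$ that crosses
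$\ell$ in $O_1$ at an angle at least $\kappa/2$.

Suppose that on a dense subset $G\subset\cU$ we can choose images which tend to
$\ell'$ at $\ell$. Then $\ell'$ is regular. Indeed, for $m$ as above we can
approach $\ell$ within $G$ with either sign of $\langle\,\cdot\,,m\rangle$. The
hypothesis gives $\langle\ell',m'\rangle=0$, and the two lines are not parallel.
In particular, since $\Gamma$ is compact, an image of a line of $\cU$ is regular
if it is the only one.

The lines with a regular image form a residual subset of $\cU$. To see this,
note that the largest first Pl\"ucker coordinate of an image is an upper
semicontinuous function of $\ell$. So it is continuous on a dense $G_\delta$
set. Over this set keep only the images that attain the maximum; they form a
closed relation. Repeat with the other five coordinates. We end with a
continuous choice of image on a dense $G_\delta$ set $G$, and the previous
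paragraph applies at each of its points.

\emph{Step 2: good points.} A point $x\in O_1$ is \defi{good} if, for a dense
set of directions in $C_x$, the line through $x$ has a regular image. By the
Kuratowski--Ulam theorem, good points are residual in $O_1$.

Let $x$ be good, and choose four such directions as in the definition of
$\kappa$. The four regular images meet pairwise, and any three of them have
independent directions. So they pass through one point $f(x)$, and
$|f(x)-x|\le C\eps$. Any image of any line of $\bar\cU$ through $x$ meets three
of them. It therefore passes through $f(x)$.

\emph{Step 3: all points are good.} Every line of $\bar\cU$ meets $\bar O$, so
it contains an open segment of length $2\rho$ in $O_1$. If good points are dense
in this segment, two of them have different values of $f$, and the line has only
one image.

Let $x\in O_1$ be arbitrary. Apply the Kuratowski--Ulam theorem in polar
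coordinates at $x$. For a residual set of directions in $C_x$, good points are
dense in the part of the line through $x$ that lies in $O_1$. Such a line has a
single image, which is regular. Hence $x$ is good.

So $f$ is defined on all of $O_1$, and every line of $\bar\cU$ has a single
image. This image depends continuously on the line, because $\Gamma$ is compact.
Locally $f(x)$ is the intersection of the images of two lines through $x$ with
fixed directions, so $f$ is continuous.

\emph{Step 4: $f$ is injective on $O$.} Suppose that $f(x)=f(y)$ with $x\ne y$
in $O$. Then $|x-y|\le2C\eps$. Take a plane containing $x$, $y$ and the central
direction of $C_x$. In this plane choose an open annular sector $A$ centered at
$x$, with radii $\rho/2$ and $\rho$ and angle $\theta/2$. We choose it disjoint
from the line $xy$, with its directions within $\theta/2$ of the center of
$C_x$.

For $z\in A$, the lines $xz$ and $yz$ belong to $\cU$, and $f(z)\ne f(x)$. Both
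have as image the line through $f(x)$ and $f(z)$. As a function of $z$, this
image is constant along two transverse foliations of $A$, hence constant on $A$.
So two lines making an angle $\theta/4$ have the same image, which is impossible
for small $\eps$.

By Shiffman's theorem, $f$ agrees on $O$ with a projective transformation $g$.
The image of each $\ell\in\cU$ is then $g\ell$, and by continuity the same holds
on $\bar\cU$. \qed

\end{document}
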